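# Finite-time stabilization of stationary shock waves by boundary feedback, without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar conservation laws on an interval, with an arbitrary $C^1$ flux. For every stationary shock satisfying the Oleinik and Lax inequalities strictly, we give a stationary feedback law of arbitrarily small amplitude acting at one end. Under this law the shock is stable in $L^1$, and every bounded entropy solution reaches it exactly in finite time. If one of the inequalities is not strict, small controls cannot even give exponential stability. We also find the critical gain of the feedback law introduced by Perrollaz.

## 1. Generalities and previous results

A scalar conservation law
$$\partial_t u+\partial_x f(u)=0 \tag{1}$$
describes the transport of a conserved density, such as cars on a road or a phase in a porous medium. Smooth solutions usually break down, so the natural global framework is that of Kruzhkov's entropy solutions [15]. On a bounded interval, Dirichlet data must be understood in a relaxed sense. This was done by Bardos, le Roux and Nédélec [3] in $BV$, then by Otto [18] and by Ammar, Wittbold and Carrillo [2] in $L^\infty$.

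For convex fluxes, constant states were stabilized within the class of entropy solutions in [19] and [7]. Bastin, Coron and Hayat [4] recently obtained global exponential stability for scalar laws coupled at the boundary. Their characteristic speeds are all positive, which excludes stationary shocks.

Two kinds of results are known when the target is a stationary shock $\bar u$.

- Perrollaz [20] treats a uniformly convex $C^2$ flux and arbitrary $BV$ data. His feedback acts at one end and measures an average of $u$ near the desired shock position. For a small gain he obtains
$$\forall t\ge0,\qquad \|u(t)-\bar u\|_{L^1}\le Me^{-\gamma t}\|u_0-\bar u\|_{L^1} \tag{2}$$
for some $M,\gamma>0$. The proof relies on generalized characteristics, and hence on convexity.
- Bastin, Coron, Hayat and Shang [5] reach any exponential rate for Burgers' equation, locally, among piecewise $H^2$ solutions with one shock. See [24] for a local result on the LWR model with two controls, and [9] for the ARZ system.

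We improve on both. Our convergence is global, takes place in finite time, uses one control and needs no convexity. We also determine exactly which shocks admit (2) with small controls.

An intermediate step is the emergence of a single shock in finite time. For convex fluxes this is due to Liu [16] and Dafermos and Shearer [10] on the line, and to Mascia and Terracina [17] and Perrollaz [20] on an interval. Adimurthi and Ghoshal [1] treat the line for fluxes that are convex or concave on half-lines containing the end states. Proposition 2 below needs no such assumption.

## 2. Discussion of the problem and of the proofs

Take Burgers' equation on $(0,L)$ with boundary values $1$ and $-1$. A jump from $1$ to $-1$ is stationary wherever it stands, and its position is determined by the mass $\int_0^L u\,dx$.

Let $z$ be the excess of mass with respect to the target. Once a single shock has formed, a left boundary value $a(t)$ close to $1$ gives
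$$\dot z=f(a)-f(1).$$
This equation contains no delay, although the control needs time to reach the shock. If $1-a$ behaves like $\operatorname{sgn}(z)|z|^{1/2}$, then $z$ vanishes in finite time. The remaining waves then run into the shock and leave it at the right place. Such non-Lipschitz laws are classical for ODEs [6], and were used in [21] for Lipschitz solutions of hyperbolic systems near constant states.

Three difficulties arise.

1. The law is not Lipschitz, so Gronwall's lemma gives neither uniqueness nor stability. We show that the closed loop is a contraction for a norm equivalent to that of $L^1$.
2. A single shock must be shown to form for a general flux. We insert in the entropy inequalities test functions built from the primitive of the solution. They take over the role of characteristics.
3. If only the local average of [20] is measured, a delay is present. We either wait for it to elapse, or analyse it by compactness and Popov's method.

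Section 3 states the results. Sections 4 and 5 concern the notion of solution and well-posedness. Section 6 proves that a single shock forms. Sections 7 and 8 prove the stabilization theorems, and Section 9 shows that their hypothesis is necessary. The appendix treats a delayed equation.

## 3. Main results

**Definition 1.** Fix $L>0$, $\alpha\in(0,L)$ and $\delta>0$ with $[\alpha-\delta,\alpha+\delta]\subset(0,L)$. Fix also $f\in C^1(\mathbb R)$ and states $u_l>u_r$ such that
$$f(u_l)=f(u_r)=m,\qquad f\le m\ \text{ on }[u_r,u_l].$$

- For $p\in[0,L]$, let $\bar u_p$ equal $u_l$ on $(0,p)$ and $u_r$ on $(p,L)$. The target is $\bar u:=\bar u_\alpha$.
- The shock is called *strict* if
$$f<m\ \text{ on }(u_r,u_l),\qquad f'(u_r)<0<f'(u_l). \tag{3}$$
- We write $\|\cdot\|$ for the norm of $L^1(0,L)$, and $\operatorname{sat}_\epsilon(s):=\max(-\epsilon,\min(\epsilon,s))$.
- We set $R(u_0):=1$ if
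$$\liminf_{|w|\to\infty}|f'(w)|>0, \tag{4}$$
and $R(u_0):=1+\|u_0-\bar u\|$ otherwise.

This covers all admissible stationary shocks, since an increasing one becomes decreasing under $u\mapsto-u$, $f\mapsto-f(-\,\cdot)$. If $f$ is strictly convex, (3) and (4) hold automatically.

For $u_0\in L^\infty(0,L)$ we consider
$$\partial_tu+\partial_xf(u)=0,\qquad u(t,0)=a(t),\qquad u(t,L)=b(t),\qquad u(0,\cdot)=u_0, \tag{5}$$
in the sense of Section 4. Unless stated otherwise, $b\equiv u_r$. The two measurements are
$$z(t):=\int_0^L(u(t,x)-\bar u(x))\,dx,\qquad y(t):=\int_{\alpha-\delta}^{\alpha+\delta}(u(t,x)-\bar u(x))\,dx .$$
Constants $C$ may depend on the above data and on the feedback law, but never on $u_0$.

**Theorem 1.** *Let the shock be strict. There is $\epsilon_0>0$ with the following property. Let $A:\mathbb R\to[-\epsilon_0,\epsilon_0]$ be continuous and nondecreasing, with $A(0)=0$ and $\int_{-1}^1ds/|A(s)|<\infty$. Then for every $u_0\in L^\infty(0,L)$, system (5) with*
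$$a(t)=u_l-A(z(t)) \tag{6}$$
*has a unique entropy solution, and*
$$\|u(t)-\bar u\|\le2\|u_0-\bar u\|\quad\text{for } t\ge0,\qquad\qquad u(t)=\bar u\quad\text{for } t\ge CR(u_0).$$

One may take $A(s)=\operatorname{sat}_\epsilon(\operatorname{sgn}(s)|s|^{1/2})$ with any $\epsilon\in(0,\epsilon_0]$. Under (4), and in particular in the setting of [20], Theorem 1 gives (2) for every $\gamma$ at once, with $M=2e^{\gamma C}$.

The local sensor of [20] also suffices for finite-time stabilization, if the law may be periodic in time.

**Theorem 2.** *Let the shock be strict and $0<\epsilon\le\epsilon_0$. There are $\tau_0,r>0$ with the following property. Put $t_n=2n\tau_0$, and define $a_n\in[u_l-\epsilon,u_l+\epsilon]$ by*
$$f(a_n)=m-\operatorname{sat}_r(y(t_n))/\tau_0 .$$
*Let $a=a_n$ on $[t_n,t_n+\tau_0)$ and $a=u_l$ on $[t_n+\tau_0,t_{n+1})$. Then for every $u_0\in L^\infty(0,L)$, system (5) has a unique entropy solution, and*
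$$\|u(t)-\bar u\|\le e^{CR(u_0)}\|u_0-\bar u\|\quad\text{for } t\ge0,\qquad\qquad u(t)=\bar u\quad\text{for } t\ge CR(u_0).$$

The law of [20] itself is
$$a(t)=u_l-\operatorname{sat}_\epsilon(Ky(t)), \tag{7}$$
where $K=\epsilon/(2\delta\nu)$ in the notation of that paper. The proof there takes $\epsilon$ small and $\nu>(u_l-u_r)/2$, so that $K=O(\epsilon)$. The true threshold does not depend on the flux.

**Theorem 3.** *Let the shock be strict, let $K,\epsilon>0$, and put $\kappa:=K(\alpha-\delta)$. For every $u_0\in L^\infty(0,L)$, system (5), (7) has a unique entropy solution.*

1. *If $\kappa<\pi/2$, there are $\epsilon_1,\gamma>0$ such that for $\epsilon\le\epsilon_1$, all $u_0$ and all $t\ge0$,*
$$\|u(t)-\bar u\|\le e^{CR(u_0)}e^{-\gamma t}\|u_0-\bar u\|.$$
2. *If $\kappa\ge\pi/2$, then for no $\epsilon,M,\gamma>0$ does (2) hold for all data $\bar u_p$ with $p$ near $\alpha$.*

**Theorem 4.** *Suppose the shock is not strict, and let $\epsilon>0$ be small enough. For all $M,\gamma>0$ there are data $u_0\in BV(0,L)$, with values in $[u_r,u_l]$ and arbitrarily close to $\bar u$ in $L^1$, for which no measurable control with $|a-u_l|\le\epsilon$ achieves (2).*

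**Remark 1.**

- Nothing is assumed on $f$ away from $[u_r,u_l]$. For example, Theorems 1–3 apply to $f(u)=-\cos u$ with $u_l=-u_r=2$, for data of any size.
- Without (4), the linear growth of the time in $\|u_0-\bar u\|$ cannot be avoided in general, because $|\dot z|\le2\sup|f|$.
- The law (6) is robust to errors at both ends; see Remark 2.

## 4. Entropy solutions and boundary conditions

Set $\omega(p,q):=\max_{[q,p]}f-\min_{[q,p]}f$ if $p>q$, and $\omega(p,q):=0$ otherwise. For functions $u,v$ with boundary data $(a,b)$ and $(\tilde a,\tilde b)$, consider the inequality
$$\begin{aligned}\Big[\int_0^L(u-v)^+\phi\,dx\Big]_s^t\le{}&\int_s^t\!\!\int_0^L\mathbf 1_{u>v}\big((u-v)\partial_t\phi+(f(u)-f(v))\partial_x\phi\big)\\&+\int_s^t\big(\omega(a,\tilde a)\phi(\cdot,0)+\omega(b,\tilde b)\phi(\cdot,L)\big).\end{aligned} \tag{8}$$
It is required for all $0\le s<t$ and all Lipschitz $\phi\ge0$ on $[s,t]\times[0,L]$.

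**Definition 2.** A bounded function $u\in C(\mathbb R^+;L^1(0,L))$ with $u(0)=u_0$ is an entropy solution of (5) if (8) holds for the pairs $(u,k)$ and $(k,u)$, for every constant $k$. The boundary data of $k$ are $(k,k)$.

The only result on conservation laws that we import is the following.

**Theorem A** ([2, Theorems 2.3 and 2.4]; see also [11, Section 3]). *For bounded measurable $u_0,a,b$, problem (5) has a unique entropy solution. Any two entropy solutions satisfy (8).*

In [2] the inequalities are written for smooth test functions. Continuity in time holds by [8], and the form (8) follows by truncation in time and mollification.

Taking $\phi=1$ gives
$$\Big[\int_0^L(u-v)^+dx\Big]_s^t\le\Lambda\int_s^t\big((a-\tilde a)^++(b-\tilde b)^+\big). \tag{9}$$
Here $\Lambda$ is the maximum of $|f'|$ on an interval containing the boundary data, so it does not depend on the initial data. In particular the comparison and maximum principles hold. Each $\bar u_p$ with $0<p<L$ is a stationary entropy solution with data $(u_l,u_r)$.

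An entropy solution solves (1) in the sense of distributions. It therefore has a Lipschitz *potential* $U$ on $\mathbb R^+\times[0,L]$:
$$\partial_xU=u,\qquad\partial_tU=-f(u),\qquad U(0,0)=0 .$$
The boundary fluxes are $F_0(t):=-\frac d{dt}U(t,0)$ and $F_L(t):=-\frac d{dt}U(t,L)$. The function $z$ is Lipschitz, and $\dot z=F_0-F_L$.

## 5. Existence and uniqueness

Define
$$N(w):=\max\Big(\int_0^Lw^+,\int_0^Lw^-\Big),\qquad\text{so that}\qquad N(w)\le\|w\|\le2N(w).$$

**Proposition 1.** *Let $J\subset(0,L)$ be an interval, let $A$ be bounded and continuous, and let $d_0,d_1\in L^\infty(\mathbb R^+)$. Then (5) with*
$$a=u_l-A\Big(\int_J(u-\bar u)\,dx\Big)+d_0,\qquad b=u_r+d_1$$
*has an entropy solution. It is unique in each of the following cases.*

1. *$A$ is Lipschitz. Two solutions with the same $d_0,d_1$ then satisfy*
$$\|u(t)-v(t)\|\le e^{\Lambda\operatorname{Lip}(A)t}\|u_0-v_0\|. \tag{10}$$
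2. *$J=(0,L)$ and $A$ is nondecreasing. Two solutions with errors $d_i$ and $\tilde d_i$ then satisfy, for $s\le t$,*
$$N(u(t)-v(t))\le N(u(s)-v(s))+\Lambda\int_s^t\big(|d_0-\tilde d_0|+|d_1-\tilde d_1|\big). \tag{11}$$

*Proof.* For existence we use a fixed point, as in [20]. Given $\zeta\in C(\mathbb R^+)$, solve (5) with $a=u_l-A(\zeta)+d_0$, and set $\mathcal F(\zeta)(t)=\int_J(u(t)-\bar u)\,dx$.

The solution is bounded independently of $\zeta$. So $\mathcal F(\zeta)$ has a fixed value at $t=0$ and a fixed Lipschitz constant. Such functions form a convex set which is compact for locally uniform convergence. By (9), $\mathcal F$ is continuous, and the Schauder–Tychonoff theorem gives a fixed point.

Estimate (10) follows from (9) and Gronwall's lemma.

To prove (11), let $z_u,z_v$ be the two mass measurements, and put
$$n_\pm(t):=\int_0^L(u-v)^\pm dx-\Lambda\int_0^t\big(|d_0-\tilde d_0|+|d_1-\tilde d_1|\big).$$
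These functions are continuous, and $n_+-n_-=z_u-z_v$. By (9) and the continuity of $A(z_u)$ and $A(z_v)$, their upper right Dini derivatives satisfy, at every $t$,
$$D^+n_\pm(t)\le\Lambda\big(A(z_v(t))-A(z_u(t))\big)^\pm .$$
Since $A$ is nondecreasing, $D^+n_+\le0$ wherever $n_+\ge n_-$, and $D^+n_-\le0$ wherever $n_-\ge n_+$. Hence $D^+\max(n_+,n_-)\le0$ everywhere. The continuous function $\max(n_+,n_-)$ is therefore nonincreasing, which is (11). ∎

## 6. Transported weights and the boundary

From now on we translate $u$ and $f$ so that
$$u_r=0,\qquad m=0,$$
and we take $b\equiv0$. Given a solution $u$ and a level $k$, put
$$\mathcal L_k\phi:=(u-k)\partial_t\phi+(f(u)-f(k))\partial_x\phi .$$
Definition 2 then reads
$$\Big[\int_0^L(u-k)^+\phi\Big]_s^t\le\iint_{u>k}\mathcal L_k\phi+\int_s^t\big(\omega(a,k)\phi(\cdot,0)+\omega(0,k)\phi(\cdot,L)\big), \tag{12}$$
$$\Big[\int_0^L(k-u)^+\phi\Big]_s^t\le-\iint_{u<k}\mathcal L_k\phi+\int_s^t\big(\omega(k,a)\phi(\cdot,0)+\omega(k,0)\phi(\cdot,L)\big). \tag{13}$$
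We shall mostly choose $\phi$ so that $\phi(s,\cdot)=0$ and the right-hand side is nonpositive. Then (12) gives $u(t,\cdot)\le k$, and (13) gives $u(t,\cdot)\ge k$, almost everywhere on $\{\phi(t,\cdot)>0\}$.

The operator $\mathcal L_k$ obeys the product and chain rules. The key identity is
$$\mathcal L_kX_k=0,\qquad\text{where}\quad X_k:=U-kx+f(k)t. \tag{14}$$
It holds because $\partial_xX_k=u-k$ and $\partial_tX_k=-(f(u)-f(k))$.

**Choice of constants.** Until the end of Section 8 the shock is strict. We fix $c,\epsilon_0>0$ such that, with $\ell:=u_l-\epsilon_0$ and $h:=u_l+\epsilon_0$,
$$f'\ge c\ \text{ on }[\ell,h+\epsilon_0],\qquad f'\le-c\ \text{ on }[-\epsilon_0,0],\qquad\alpha u_l<\ell L, \tag{15}$$
$$kf(w)\le wf(k)\qquad\text{for }k\in[\ell,h]\text{ and }0\le w\le k. \tag{16}$$

To see that (16) can be achieved, let $g(w)=f(w)/w$, with $g(0)=f'(0)$. By (3), $g$ is continuous, is negative on $[0,u_l)$, vanishes at $u_l$, and increases on some interval $[u_l-\eta,u_l+\eta]$. It suffices to take $\epsilon_0<\eta$ so small that $g(\ell)\ge\max_{[0,u_l-\eta]}g$.

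We also set
$$\tau_0:=L/c,\qquad z_*:=\min(\alpha u_l,\ \ell L-\alpha u_l)>0 .$$

The first lemma is a variant of the weighted estimate in [11].

**Lemma 1.** *Let $c'>0$, and suppose that $k\ge\max(a,0)$ during $[s,s+L/c']$. Suppose that during this time the slope $\frac{f(u)-f(k)}{u-k}$ is either $\ge c'$ a.e. on $\{u>k\}$, or $\le-c'$ a.e. on $\{u>k\}$. Then $u(s+L/c',\cdot)\le k$.*

*Likewise, if $k\le\min(a,0)$ and the slope condition holds on $\{u<k\}$, then $u(s+L/c',\cdot)\ge k$.*

*Proof.* For positive slopes take $\phi=(c'(t-s)-x)^+$. For negative slopes take $\phi=(c'(t-s)-L+x)^+$. In both cases $(u-k)\mathcal L_k\phi\le0$ on the set in question. The boundary terms of (12), respectively (13), vanish. Finally $\phi(s,\cdot)=0$, and $\phi(s+L/c',\cdot)>0$ on $(0,L)$. ∎

**Lemma 2.** *Suppose that $a\in[\ell,h]$ and $0\le u\le h$ during an open time interval. Then $F_L\ge0$ and $F_0\ge f(a)$ a.e. in that interval. If moreover $u\ge\ell$ on a fixed neighbourhood of $x=0$, then $F_0=f(a)$ a.e. in that interval.*

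*Proof.* Let $\zeta\ge0$ be smooth and compactly supported in the interval. As $\eta\to0$,
$$\frac1\eta\iint_{x<\eta}\zeta f(u)=\frac1\eta\iint_{x<\eta}\zeta'U\longrightarrow\int\zeta F_0\,dt,$$
and similarly at $x=L$.

For $k\in[\ell,h]$, use (13) with $\phi=\zeta(t)(1-x/\eta)^+$. This gives
$$\frac1\eta\iint_{x<\eta}\zeta\,\mathbf 1_{u<k}\,(f(k)-f(u))\le\int\zeta\,\omega(k,a)\,dt+O(\eta).$$
We may drop the indicator, since $f(k)-f(u)\le0$ where $k\le u\le h$. Thus $f(k)-F_0\le\omega(k,a)$ a.e., simultaneously for a countable dense set of $k$. Letting $k\to a(t)$ gives $F_0\ge f(a)$.

If $u\ge\ell$ near $x=0$, the same argument with (12) gives $F_0-f(k)\le\omega(a,k)$. Hence $F_0\le f(a)$.

Finally, (12) with $k=0$ and $\phi=\zeta(t)(1-(L-x)/\eta)^+$ gives $\int\zeta F_L\,dt\ge0$. ∎

**Proposition 2.** *There is $C_0$ such that the following holds for every $u_0\in L^\infty(0,L)$ and every measurable $a$ with values in $[\ell,h]$. Put*
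$$T_0:=C_0R(u_0)\ge\tau_0,\qquad\sigma(t):=\operatorname*{ess\,sup}_{[t-\tau_0,t]}|a-u_l| .$$
*For each $t\ge T_0$ there is $\beta(t)\in[0,L]$ such that*
$$|u(t,\cdot)-u_l|\le\sigma(t)\ \text{ a.e. on }(0,\beta(t)),\qquad u(t,\cdot)=0\ \text{ a.e. on }(\beta(t),L). \tag{17}$$
*Moreover, for a.e. $t\ge T_0$,*
$$z>-z_*\ \Rightarrow\ \dot z\le f(a),\qquad\qquad z<z_*\ \Rightarrow\ \dot z\ge f(a). \tag{18}$$

*Proof.* Suppose first that (4) holds. Choose $k_\infty\ge h$ and $c'>0$ with $|f'(w)|\ge c'$ for $|w|\ge k_\infty$. The sign of $f'$ is constant on each of these two half-lines, so Lemma 1 gives $|u(L/c',\cdot)|\le k_\infty$. We can restart from that time. In all cases it is therefore enough to find $T_0\le C(1+\|u_0\|)$.

*Step 1: large values disappear.* Let $B:=\|u_0\|+(h+\epsilon_0)L$. For $|k|\le h+\epsilon_0$, the function $\phi=(|X_k|-B)^+$ vanishes at $t=0$, and $\mathcal L_k\phi=0$ by (14).

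Use it in (12) for $k\in\{h,h+\epsilon_0\}$, and in (13) for $k\in\{0,-\epsilon_0\}$. All boundary terms vanish. So at every time, $|X_k|\le B$ a.e. on $\{u>k\}$ for the first two levels, and a.e. on $\{u<k\}$ for the last two.

At almost every $x$ with $u(t,x)>h+\epsilon_0$, it follows from (15) that
$$2B\ge X_{h+\epsilon_0}-X_h\ge c\epsilon_0t-\epsilon_0L .$$
At almost every $x$ with $u(t,x)<-\epsilon_0$, it follows that
$$2B\ge X_{-\epsilon_0}-X_0\ge c\epsilon_0t .$$
Both are impossible for $t\ge T_1:=3B/(c\epsilon_0)$. Hence $-\epsilon_0\le u\le h+\epsilon_0$ for $t\ge T_1$. Lemma 1 with $k=h$ and $k=0$ now gives
$$0\le u\le h\qquad\text{for }t\ge T_2:=T_1+\tau_0 .$$

*Step 2: intermediate values disappear.* For $t\ge T_2$, let
$$P(t,x):=\int_x^Lu(t,\xi)\,d\xi=U(t,L)-U(t,x)\ge0 .$$
This is a Lagrangian mass coordinate, in the spirit of [23]. We have $\partial_xP=-u$ and $\partial_tP=f(u)-F_L$, and $F_L\ge0$ by Lemma 2. So for $k\in[\ell,h]$, (16) yields
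$$\mathcal L_kP=uf(k)-kf(u)+(k-u)F_L\ge0\qquad\text{a.e. on }\{u<k\}. \tag{19}$$

Let $Q:=P+\ell x-f(\ell)(t-T_2)$. It differs from $U(t,L)-X_\ell$ by a constant. Hence $\mathcal L_\ell Q=(\ell-u)F_L\ge0$ on $\{u<\ell\}$. Also $Q(T_2,\cdot)\le hL$.

Apply (13) with $k=\ell$, $s=T_2$ and
$$\phi=P\,(Q-hL)^+ .$$
This function vanishes at $t=T_2$, and $\mathcal L_\ell\phi\ge0$ on $\{u<\ell\}$. The boundary terms vanish because $a\ge\ell$ and $P(t,L)=0$.

Since $f(\ell)<0$, we have $Q>hL$ for $t\ge T_3:=T_2+2hL/|f(\ell)|$. Consequently
$$u(t,\cdot)\ge\ell\ \text{ a.e. on }\{P(t,\cdot)>0\},\qquad t\ge T_3. \tag{20}$$
Let $\beta(t)$ be the first zero of the nonincreasing function $P(t,\cdot)$. Then $P>0$ to the left of $\beta(t)$, and $u=0$ a.e. to its right.

*Step 3: proof of (17).* Let $t\ge T_3+\tau_0$ and $s=t-\tau_0$. Lemma 1 gives $u(t,\cdot)\le u_l+\sigma(t)$.

For the lower bound, use (13) with $k=u_l-\sigma(t)$ and $\phi=P\psi$, where $\psi(t',x)=(c(t'-s)-x)^+$. The boundary terms vanish as before. On $\{u<k\}$ we have $\psi\mathcal L_kP\ge0$ by (19). We also have $P\mathcal L_k\psi\ge0$ there: by (20), either $P=0$ or $\ell\le u<k$, and in the second case $\frac{f(u)-f(k)}{u-k}\ge c$. Hence $u(t,\cdot)\ge k$ a.e. on $(0,\beta(t))$.

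*Step 4: proof of (18).* Note that $P(t,0)=z(t)+\alpha u_l$.

If $z(t)>-z_*$, then $P>0$ near $(t,0)$. By (20) and Lemma 2, $F_0=f(a)$ and $F_L\ge0$ a.e. near $t$. So $\dot z\le f(a)$ there.

If $z(t)<z_*$, then $P(t,0)<\ell L$. Since $\ell\beta\le P(\cdot,0)$ by (20), the function $u$ vanishes near $(t,L)$. So $F_L=0$ and $\dot z=F_0\ge f(a)$ a.e. near $t$.

Since $T_3+\tau_0\le C(1+\|u_0\|)$, the proof is complete. ∎

## 7. Finite-time stabilization

*Proof of Theorem 1.* Existence and uniqueness come from Proposition 1. The target $\bar u$ solves the closed loop, so (11) gives
$$\|u(t)-\bar u\|\le2N(u_0-\bar u)\le2\|u_0-\bar u\|.$$

The control takes values in $[\ell,h]$, so Proposition 2 applies. We have $|z(T_0)|\le hL$. By (18) and (15),
$$\frac d{dt}|z|\le-c\,|A(z)|\qquad\text{for a.e. }t\ge T_0\text{ with }z(t)\ne0 .$$
Hence $z(t)=0$ for all
$$t\ge T':=T_0+\frac1c\int_{-hL}^{hL}\frac{ds}{|A(s)|}.$$
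After $T'$ the control equals $u_l$. For $t\ge T'+\tau_0$ we thus have $\sigma(t)=0$, and (17) gives $u(t)=\bar u_{\beta(t)}$. Finally $0=z(t)=u_l(\beta(t)-\alpha)$, so $u(t)=\bar u$. ∎

**Remark 2.** Add bounded measurable errors $d_0,d_1$ to the two boundary values. By the maximum principle, $T:=C\sup_sR(u(s))$ is finite, where $C$ is the constant of Theorem 1. The unperturbed closed loop started from $u(t-T)$ equals $\bar u$ after time $T$. So (11) gives
$$\|u(t)-\bar u\|\le2\Lambda\int_{t-T}^t(|d_0|+|d_1|)\,ds,\qquad t\ge T .$$
Errors therefore have at most a linear effect, and are forgotten in finite time.

*Proof of Theorem 2.* The law is of the "act and wait" type [14]. Take $\tau_0=L/c$ and $r:=\min(c\epsilon\tau_0,\ \delta u_l,\ z_*/2)$. By (15), $a_n$ is well defined and $|a_n-u_l|\le|y(t_n)|/(c\tau_0)$. Theorem A gives a unique solution, period by period. By (9),
$$\|u(t)-\bar u\|\le(1+\Lambda/c)\,\|u(t_n)-\bar u\|\qquad\text{on }[t_n,t_{n+1}]. \tag{21}$$

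Let $t_n\ge T_0$ and $z_n:=z(t_n)$. Since $\sigma(t_n)=0$, we have $u(t_n)=\bar u_{\beta(t_n)}$. Hence $y(t_n)=\operatorname{sat}_{\delta u_l}(z_n)$. So $f(a)$ keeps one sign on $[t_n,t_{n+1}]$, and its integral there is $-\operatorname{sat}_r(z_n)$. We now use (18).

- If $|z_n|<z_*$, then $\dot z=f(a)$ throughout the period, and $z_{n+1}=z_n-\operatorname{sat}_r(z_n)$.
- If $z_n\ge z_*$, then $z$ loses at most $r$ while it is below $z_*$, so it stays positive. Thus $\dot z\le f(a)$ throughout the period, and $0<z_{n+1}\le z_n-r$.
- The case $z_n\le-z_*$ is symmetric.

In all cases $|z_{n+1}|\le(|z_n|-r)^+$. After at most $hL/r+1$ periods we get $z_n=0$, which means $u(t_n)=\bar u$. This happens for some $n\le CR(u_0)$, and (21) gives both conclusions. ∎

## 8. Asymptotic stabilization with the local stationary law

Put $\lambda:=f'(u_l)$ and $\tau:=(\alpha-\delta)/\lambda$, so that $\kappa=\lambda\tau K$. Let
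$$\rho(s):=\max_{|w-u_l|\le s}|f'(w)-\lambda|,$$
which tends to $0$ with $s$. By (17), $\|u(t)-\bar u_{\beta(t)}\|\le L\sigma(t)$ for $t\ge T_0$. Hence
$$|z-u_l(\beta-\alpha)|\le L\sigma,\qquad\big|y-\operatorname{sat}_{\delta u_l}\big(u_l(\beta-\alpha)\big)\big|\le L\sigma. \tag{22}$$

**Lemma 3.** *In the setting of Proposition 2, let $t\ge T_0+\tau$. Suppose that $|z|<z_*$ and $|\beta-\alpha|<\delta$ on $[t-\tau,t]$, and that $|a-u_l|\le s$ on $[t-\tau-\tau_0,t]$. Then*
$$|y(t)-z(t-\tau)|\le\tau s\rho(s),\qquad|\dot z-\lambda(a-u_l)|\le s\rho(s)\ \text{ a.e. on }[t-\tau,t].$$

*Proof.* The second bound holds because $\dot z=f(a)$ by (18).

For the first, let $W:=P-u_l(\alpha-x)$ on $[t-\tau,t]\times[0,\alpha-\delta]$. Since $u=0$ for $x>\alpha+\delta$, we have $F_L=0$, $W(\cdot,0)=z$ and $W(\cdot,\alpha-\delta)=y$. By (17),
$$|\partial_tW+\lambda\partial_xW|=|f(u)-\lambda(u-u_l)|\le s\rho(s)\qquad\text{a.e.}$$
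Integrate along almost every segment parallel to the diagonal joining $(t-\tau,0)$ to $(t,\alpha-\delta)$. The continuity of $W$ then gives the bound on the diagonal itself. ∎

*Proof of Theorem 3.* Existence and uniqueness come from Proposition 1. Steps 1–3 prove the first assertion. In them we assume $\kappa<\pi/2$, $\epsilon\le\epsilon_0$ and $4L\epsilon<\min(\delta u_l,z_*)$.

*Step 1: the shock is trapped in the window.* By (22), $|y-\operatorname{sat}_{\delta u_l}(z)|\le2L\epsilon$ for $t\ge T_0$. If $|z|\ge3L\epsilon$, then $y$ has the sign of $z$ and $|y|\ge L\epsilon$. In that case (18) gives $\frac d{dt}|z|\le-c\epsilon\min(1,KL)$.

So for $t\ge T_*:=T_0+hL/(c\epsilon\min(1,KL))$ we have
$$|z|\le3L\epsilon<z_*,\qquad|\beta-\alpha|<\delta,\qquad|y|\le5L\epsilon. \tag{23}$$

*Step 2: contraction.* Let $S(t):=\sup_{s\ge t}|y(s)|$. We claim that there are $\epsilon_1,\Theta>0$ such that, for $\epsilon\le\epsilon_1$ and every solution,
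$$S(t+\Theta)\le\tfrac12S(t),\qquad t\ge T_*. \tag{24}$$

Suppose not. Then there are $\epsilon_n\to0$, solutions $u_n$, times $s_n$ at least equal to the corresponding $T_*$, and times $s_n'\ge s_n+n$, such that
$$|y_n(s_n')|>\tfrac12S_n,\qquad S_n:=\sup_{s\ge s_n}|y_n(s)|\in(0,5L\epsilon_n].$$
Put
$$Y_n(t):=\frac{y_n(s_n'+\tau t)}{S_n},\qquad Z_n(t):=\frac{z_n(s_n'+\tau t)}{S_n},\qquad\mu_n:=\min\Big(1,\frac{\epsilon_n}{KS_n}\Big).$$
Since $\mu_n\ge\min(1,1/(5KL))$, we may assume that $\mu_n\to\mu>0$.

On any compact set, $|Y_n|\le1$ for large $n$. After time $s_n$ the control differs from $u_l$ by at most $KS_n$, which tends to $0$. So Lemma 3 gives
$$Y_n(t)-Z_n(t-1)\to0,\qquad\dot Z_n+\kappa\operatorname{sat}_{\mu_n}(Y_n)\to0\qquad\text{in }L^\infty_{loc}(\mathbb R).$$
By Ascoli's theorem, a subsequence of $Z_n$, and hence of $Y_n$, converges locally uniformly. The limit $Y$ of $Y_n$ satisfies
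$$\dot Y(t)=-\kappa\operatorname{sat}_\mu(Y(t-1))\ \text{ on }\mathbb R,\qquad|Y|\le1,\qquad|Y(0)|\ge\tfrac12 .$$
This contradicts the first part of Proposition 3 in the appendix.

*Step 3: the estimate.* Let $\gamma:=(\ln2)/\Theta$. By (24), $S(t)\le2e^{-\gamma(t-T_*)}S(T_*)$ for $t\ge T_*$. By (24) and (10),
$$S(T_*)=\max_{[T_*,T_*+\Theta]}|y|\le e^{\Lambda K(T_*+\Theta)}\|u_0-\bar u\|.$$
For $t\ge T_*+\tau_0$ we have $\sigma(t)\le KS(t-\tau_0)$. Then (22) and (23) give
$$\|u(t)-\bar u\|\le L\sigma+u_l|\beta-\alpha|\le|y|+2L\sigma\le(1+2KL)\,S(t-\tau_0).$$
For earlier times we use (10). Since $T_*\le CR(u_0)$, the first assertion follows.

*Step 4: the case $\kappa\ge\pi/2$.* Suppose that (2) holds for $u_0=\bar u_{\alpha+\theta}$ and all small $\theta>0$. Then $|y|$ and $|z|$ are at most $M\theta u_le^{-\gamma t}$. For small $\theta$ the saturation is inactive, and $a-u_l=O(\theta)$.

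Extend $u$ by $u_0$ and $a$ by $u_l$ for $t<0$. This gives a solution of (5) starting at an arbitrarily early time, so (17), (18) and (22) hold on all of $\mathbb R$. In particular $\beta-\alpha=O(\theta)$. Lemma 3 yields
$$\dot z(t)=-\lambda Kz(t-\tau)+o(\theta)\qquad\text{uniformly for a.e. }t>0 .$$
Along a sequence $\theta\to0$, the functions $z(\tau t)/(\theta u_l)$ therefore converge locally uniformly to a function $Z$ with
$$Z=1\ \text{ on }[-1,0],\qquad\dot Z(t)=-\kappa Z(t-1)\ \text{ and }\ |Z(t)|\le Me^{-\gamma\tau t}\ \text{ for }t>0 .$$
This contradicts the second part of Proposition 3. ∎

## 9. Shocks that are not strict

*Proof of Theorem 4.* Since $f\le0$ on $[0,u_l]$, we have $f'(0)\le0\le f'(u_l)$. So (3) can fail in two ways.

*Case 1: $f(w)=0$ for some $w\in(0,u_l)$.* Let $\epsilon\le u_l-w$, and let $u_0=\bar u_p$ with $\alpha<p<L$. The function $w\mathbf 1_{x<p}$ is a stationary entropy solution with boundary data $(w,0)$. By (9) it stays below $u$, whatever the control. Hence $\|u(t)-\bar u\|\ge w(p-\alpha)$ for all $t$, and (2) fails.

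*Case 2: $f'$ vanishes at one of the two states.* Let $J$ be the open interval on which $\bar u$ equals that state. Choose a nonzero $\zeta\in C_c^\infty(J)$ whose sign ensures that $u_0=\bar u+\theta\zeta$ lies between the two states for small $\theta>0$. Suppose that, along a sequence $\theta\to0$, some controls with $|a-u_l|\le\epsilon$ achieve (2).

We only use test functions supported in $J$. After a translation of $u$, we may thus assume that $\bar u=0$ on $J$ and $f(0)=f'(0)=0$.

Fix $T>0$ and work on $[0,T]\times J$. The solutions are uniformly bounded, so $|f(u)|\le C|u|$. By (2), $\int_J|u(t)|\,dx=O(\theta)$. Thus the oscillation of $U(t,\cdot)$ on $J$ is $O(\theta)$, and so is the time derivative of its mean over $J$. After adding a constant to $U$, we get $|U|\le B\theta$ with $B$ independent of $\theta$.

Let $\chi\ge0$ be Lipschitz with compact support in $J$. We claim that
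$$\int_0^T\!\!\int_J\chi f(u)=o(\theta). \tag{25}$$
The argument is a localized interaction estimate, in the spirit of [12]. Use (12) with $k=\sqrt\theta$ and the two functions $\phi=\chi\,(B\theta\pm U)\ge0$. We have
$$\mathcal L_k\phi=\pm\chi\,\big(kf(u)-uf(k)\big)+(B\theta\pm U)\,\chi'\,(f(u)-f(k)).$$
The integral of the last term over $\{u>k\}$ is $O(\theta^2)$, and so is the left-hand side of (12). Using both signs, we find that $\iint_{u>k}\chi\,(kf(u)-uf(k))=O(\theta^2)$. Hence
$$\iint_{u>k}\chi f(u)=\frac{f(k)}k\,O(\theta)+O(\theta^{3/2})=o(\theta).$$
Inequality (13) at the level $-k$ gives the same result on $\{u<-k\}$. On $\{|u|\le k\}$ we have $|f(u)|\le o(1)|u|$. This proves (25).

Apply (25) with $\chi=(\zeta')^\pm$. The weak form of (1) gives
$$\int_J\zeta\,u(T)\,dx=\theta\int_J\zeta^2dx+\int_0^T\!\!\int_J\zeta'f(u)=\theta\int_J\zeta^2dx+o(\theta).$$
Dividing by $\theta$ and using (2), we obtain $\int_J\zeta^2dx\le Me^{-\gamma T}\|\zeta\|_{L^\infty}\|\zeta\|$. This is false for large $T$. ∎

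## Appendix A. A result on a delayed equation

The threshold $\pi/2$ for the linear equation is classical [13], and the first part below is an application of Popov's method [22]. We include proofs for completeness.

**Proposition 3.**

1. *Let $0<\kappa<\pi/2$ and $\mu>0$. The only bounded solution on $\mathbb R$ of $\dot Y(t)=-\kappa\operatorname{sat}_\mu(Y(t-1))$ is $Y=0$.*
2. *Let $\kappa\ge\pi/2$. The solution of $\dot Z(t)=-\kappa Z(t-1)$ for $t>0$, with $Z=1$ on $[-1,0]$, does not decay exponentially.*

*Proof.* Let $q:=4/\pi^2$. We first check that
$$\frac{\sin\xi}\xi-q\cos\xi\le\frac2\pi\qquad\text{for all }\xi\in\mathbb R. \tag{26}$$
On $(0,\pi)$ the derivative of the left-hand side is
$$\sin\xi\,\Big(q-\int_0^1s\,\frac{\sin s\xi}{\sin\xi}\,ds\Big).$$
Each ratio $\sin(s\xi)/\sin\xi$ is nondecreasing in $\xi$, because $x\cot x$ decreases on $(0,\pi)$. The bracket vanishes at $\xi=\pi/2$. So the maximum over $[0,\pi]$ is attained at $\pi/2$, and equals $2/\pi$.

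For $\xi>\pi$, pick $\xi'\in[0,\pi]$ with the same cosine. Then $\sin\xi/\xi\le\sin\xi'/\xi'$. Since the left-hand side of (26) is even, this proves (26).

*Part 1.* Let $g:=\operatorname{sat}_\mu(Y)$, and define
$$E(t):=\frac{Y(t+1)^2}{2\kappa}+q\int_0^{Y(t)}\operatorname{sat}_\mu(s)\,ds\ge0,\qquad\mathcal Kg(t):=\int_0^1g(t-s)\,ds-q\,g(t-1).$$
We have $Y(t+1)=Y(t)-\kappa\int_0^1g(t-s)\,ds$ and $gY\ge g^2$. Therefore
$$\dot E=-gY+\kappa\,g\,\mathcal Kg\le-g^2+\kappa\,g\,\mathcal Kg .$$

Fix $t_1<t_2$, and let $\tilde g:=g\mathbf 1_{[t_1,t_2]}$. The real part of the Fourier symbol of $\mathcal K$ is the left-hand side of (26). By Plancherel's theorem, $\int\tilde g\,\mathcal K\tilde g\le\frac2\pi\int\tilde g^2$.

On $[t_1,t_2]$, the difference $\mathcal Kg-\mathcal K\tilde g$ vanishes after $t_1+1$. It is bounded by $2\sup_{[t_1-1,t_1]}|g|$. Hence
$$\Big(1-\frac{2\kappa}\pi\Big)\int_{t_1}^{t_2}g^2\le E(t_1)+2\kappa\sup_{|t-t_1|\le1}g(t)^2. \tag{27}$$
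The right-hand side is bounded, so $g\in L^2(\mathbb R)$. Since $g$ is Lipschitz, it tends to $0$ at $-\infty$, and so do $Y$ and $E$. Letting $t_1\to-\infty$ in (27) gives $g=0$, and thus $Y=0$.

*Part 2.* For $\xi\in[\pi/2,\pi)$, let $s=-\xi\cot\xi+i\xi$. Then $\operatorname{Re}s\ge0$, and
$$-se^s=\frac\xi{\sin\xi}\,e^{-\xi\cot\xi}.$$
This quantity takes every value in $[\pi/2,\infty)$. We may therefore choose $\xi$ so that $s+\kappa e^{-s}=0$.

If $Z$ decayed exponentially, its Laplace transform $\hat Z$ would be defined at $s$. The equation would then give
$$0=(s+\kappa e^{-s})\hat Z(s)=1-\kappa\,\frac{1-e^{-s}}s=-\frac\kappa s,$$
which is absurd. ∎
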